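\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}

\title{The Connection of Phase-Space Filling and Rabi Splitting\\ for Any Number of Polaritons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A single formula gives the vacuum Rabi splitting of phonon-polaritons, Frenkel and Wannier exciton-polaritons, and atoms in a cavity, as long as the matter excitation is treated as a boson. This paper removes the bosonic approximation. We show that every vacuum expectation value of exciton operators is a polynomial with explicit, nonnegative coefficients in the normalization factors $\chi_k$ of the $k$-exciton states. It follows that, for one cavity mode, the exact splitting of $n$ polaritons is a nondecreasing function of every $\chi_k$, for all $n$ and all detunings. This gives the best possible upper and lower bounds on the splitting at fixed participation number. The Frenkel limit saturates the most, and one atom combined with an ideal boson saturates the least.
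\end{abstract}

\section{Introduction}

Microcavity polaritons are now studied at high density, where they condense \cite{deng,caru} and where the Pauli principle visibly reduces their Rabi splitting \cite{scm,emm}. In the opposite limit of a single excitation, Snoke \cite{snoke} showed that optical phonons, Frenkel excitons, Wannier excitons and atoms share one formula for the splitting $\Omega$. His argument either takes the exciton operators to be bosonic or keeps only one exciton. He noted that the Wannier Hamiltonian is hard to express through exciton operators, and he discussed phase-space filling only qualitatively.

Does an exact connection among these systems survive when there are $n$ polaritons? If two systems have the same $\Omega$, can we tell which will lose its splitting faster? We will see that the answer to both questions is yes.

The natural quantities are the norms $\chi_k$ of the $k$-exciton states \cite{comb,law}, for which sharp bounds are known \cite{cow,tichy12,tichy14}. Nonperturbative theories of phase-space filling \cite{laussy,song} multiply the coupling by $\sqrt{\chi_k/\chi_{k-1}}$. This is exact for identical oscillators \cite{tc}, but otherwise it leaves out states into which the excitons scatter by exchanging fermions. For unequal oscillators there are truncation schemes \cite{lopez} and an exact solution for two excitations \cite{wpc}. As far as we know, no result has tied the exact splitting at general $n$ to the $\chi_k$ by an inequality in both directions.

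We obtain such a result from an exact rule, Eq.~(\ref{rule}) below, which evaluates any product of exciton operators as a sum of nonnegative terms. The rule extends ideas from Hikita's proof of the Stanley-Stembridge conjecture in combinatorics \cite{hikita,gmrww}. Its consequences for polaritons are the comparison (\ref{compare}) and the sharp bounds (\ref{sharp}).

\section{Phonon-polaritons}

It is simplest to fix the notation with the bosonic case. We set $\hbar=1$ and keep one cavity mode $a$. All the systems in this paper have the Hamiltonian
\begin{equation}
H=\omega_c\,a^\dagger a+\omega_0 N_X+\frac{\Omega}{2}\left(aC^\dagger+a^\dagger C\right),
\label{H}
\end{equation}
where $C^\dagger$ creates a matter excitation, $N_X$ counts these excitations, and $\Omega>0$. The counter-rotating terms will be restored in Section~\ref{sect.compare}.

The number $n=a^\dagger a+N_X$ is conserved. Let $E_n^-$ and $E_n^+$ be the lowest and highest eigenvalues at given $n$, which belong to $n$ lower and $n$ upper polaritons. We define the splitting per polariton as
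\begin{equation}
\Omega_n=\frac{E_n^+-E_n^-}{n}.
\end{equation}
For a phonon, $C$ is a boson operator $c$, and $H$ is quadratic \cite{hopfield}. With $\delta=\omega_c-\omega_0$ we then have $\Omega_n=\sqrt{\Omega^2+\delta^2}$ for every $n$. Any dependence of $\Omega_n$ on $n$ is therefore an effect of phase-space filling.

\section{Exciton-polaritons: identical oscillators\\ (Frenkel limit)}

For $N$ identical two-level oscillators with raising operators $\sigma_j^+$, we have $C^\dagger=N^{-1/2}\sum_j\sigma_j^+$ and $\Omega=2g\sqrt N$, where $g$ is the coupling of one oscillator. The states $C^{\dagger k}|0\rangle$ form a closed ladder \cite{tc}. On this ladder $H$ is tridiagonal, and the matrix element between $k$ and $k+1$ excitons is
\begin{equation}
\frac{\Omega}{2}\sqrt{(n-k)(k+1)\,r_{k+1}},\qquad r_{k+1}=1-\frac kN .
\label{ladder}
\end{equation}
We write $\Omega_n^{\rm F}(N)$ for the resulting splitting. A single atom has $\Omega_n^{\rm F}(1)=\sqrt{n\Omega^2+\delta^2}/n$.

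\section{Exciton-polaritons: Wannier picture}
\label{sect.wannier}

We now allow unequal weights, and also a bosonic part:
\begin{equation}
C^\dagger=\sum_{j=1}^N\sqrt{\lambda_j}\,\sigma_j^++\sqrt\beta\,c^\dagger,\qquad
\lambda_j>0,\quad \beta\ge0,\quad \sum_j\lambda_j+\beta=1 .
\label{C}
\end{equation}
Here $N_X=\sum_j\sigma_j^+\sigma_j^-+c^\dagger c$. We call the list of weights a profile. Phases can be absorbed into the $\sigma_j^+$.

For atoms or Frenkel excitons in a nonuniform mode, $\lambda_j$ is proportional to the intensity at site $j$. For a Wannier exciton in a finite crystal, $\sigma_j^+$ creates an electron and a hole with momenta $\pm k_j$, and $\lambda_j=|\phi(k_j)|^2$, where $\phi$ is the exciton wave function. These pair operators act as two-level operators on all states that light can produce from the vacuum. In this case (\ref{H}) is the model in which light couples to one exciton state, as in Refs.~\cite{snoke,laussy}.

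The normalization factors are $\chi_k=\langle0|C^kC^{\dagger k}|0\rangle/k!$. Expanding $C^{\dagger k}$ gives
\begin{equation}
\sum_k\chi_k\frac{t^k}{k!}=e^{\beta t}\prod_j(1+\lambda_jt).
\label{gen}
\end{equation}
We set $r_k=\chi_k/\chi_{k-1}$, with $r_k=0$ if $\chi_k=0$. For identical oscillators this agrees with (\ref{ladder}). In general, however, $CC^{\dagger k}|0\rangle$ is not proportional to $C^{\dagger(k-1)}|0\rangle$. The matrix (\ref{ladder}), with the general $r_k$, is then only a projection of $H$, and gives only a lower bound on $\Omega_n$.

To go further we need $\langle0|W|0\rangle$ for an arbitrary product $W$ of the operators $C$ and $C^\dagger$. We will write this number in terms of operators on polynomials, and then replace them by a second set that involves only the $r_k$. We take $\beta=0$ for the derivation.

\medskip
{\bf Operators on polynomials}. A polynomial $F(y_1,\dots,y_k)$ will be said to have level $k$. Let $s_i$ exchange $y_i$ and $y_{i+1}$. With $P_m=\sum_j\lambda_j^m$, define linear operators that raise and lower the level,
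\begin{align}
(dF)(y_1,\dots,y_{k+1})&=F(y_2,\dots,y_{k+1}),\\
u\left[F(y_1,\dots,y_k)\,y_{k+1}^m\right]&=F(y_1,\dots,y_k)\Big(P_{m+1}-\sum_{i=1}^ky_i^{m+1}\Big).
\label{u}
\end{align}
When $y_1,\dots,y_k$ are the weights of $k$ distinct oscillators, $u$ sums the last variable over all the other oscillators $j$, with weight $\lambda_j$. We also need the operator $\bar d=\sum_{i=1}^ks_{i-1}\cdots s_1d$ from level $k-1$ to level $k$, whose $i$th term omits $y_i$. Both $u$ and $\bar d$ take symmetric polynomials to symmetric polynomials.

Let $|J\rangle$ be the state in which the set $J$ of oscillators is excited. For symmetric $F$ of level $k$, put
$$
\langle F|=\sum_{|J|=k}F\big((\lambda_j)_{j\in J}\big)\prod_{j\in J}\sqrt{\lambda_j}\;\langle J| .
$$
Then $\langle F|C^\dagger=\langle uF|$ and $\langle F|C=\langle\bar dF|$. Thus $\langle0|W|0\rangle$ is found by starting from the constant $1$ at level zero and reading $W$ from left to right, applying $\bar d$ for each $C$ and $u$ for each $C^\dagger$. We may assume that the level never becomes negative and ends at zero, since otherwise the expectation value vanishes.

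Let $L$ be the number of factors $C^\dagger$ in $W$. If $y_i$ has degree one and $P_m$ has degree $m$, each $u$ raises the degree by one. Only $P_1,\dots,P_L$ can therefore appear.

\medskip
{\bf A second set of operators}. Choose a polynomial $r(z)$ with $r(x)=r_x$ for $x=1,\dots,L$, and write $\kappa(t)=t/(t-1)$. On polynomials $f(x_1,\dots,x_k)$ we define
\begin{align}
S_if&=s_if+\frac{f-s_if}{x_{i+1}-x_i},\label{S}\\
(Df)(x_1,\dots,x_{k+1})&=f(x_2,\dots,x_{k+1}),\\
(Uf)(x_1,\dots,x_k)&=\oint\frac{dz}{2\pi i}\,\frac{r(z)}{z-1}\prod_{i=1}^k\kappa(z-x_i)\;f(x_1,\dots,x_k,z).
\label{U}
\end{align}
The contour encloses all poles. The integral is the coefficient of $1/z$ in the expansion at infinity, so it is a polynomial in the $x_i$.

The $S_i$ are the standard divided-difference representation of the permutation group \cite{lusztig}; that is, they obey the same relations as the $s_i$. They commute with multiplication by symmetric functions, and $S_if=f$ exactly when $s_if=f$. It follows from the definitions that
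\begin{equation}
DS_i=S_{i+1}D,\qquad US_i=S_iU\quad(\mbox{on level }k+1,\ i<k).
\label{rel1}
\end{equation}

Two further relations involve the commutator $\rho=DU-UD$, which is defined on levels $k\geq1$. Writing $\alpha_i=1/(z-x_i-1)$, so that $\kappa(z-x_i)=1+\alpha_i$, we have
\begin{equation}
(\rho f)(x_1,\dots,x_k)=-\oint\frac{dz}{2\pi i}\,\frac{r(z)}{z-1}\,\alpha_1\prod_{i=2}^k(1+\alpha_i)\;f(x_2,\dots,x_k,z).
\end{equation}
In $D\rho f$, the variables $x_1$ and $x_2$ enter only through a factor $\alpha_2$. In $\rho Df$ this factor is replaced by $\alpha_1(1+\alpha_2)$, and the rest is the same. Since $\alpha_2-\alpha_1=(x_2-x_1)\alpha_1\alpha_2$, we have $S_1\alpha_2=\alpha_1(1+\alpha_2)$. Therefore
\begin{equation}
\rho D=S_1D\rho .
\label{rel2}
\end{equation}

Next let $f$ have level $k+1\ge2$. Both $U\rho f$ and $\rho US_kf$ are double integrals over $z$ and $z'$, with the $z'$ contour outside. Apart from a common factor that is symmetric in $z$ and $z'$, their integrands are
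$$
\kappa(t)(1+\alpha)\alpha' f\qquad\mbox{and}\qquad\kappa(t)\,\alpha\,S_kf .
$$
Here $t=z'-z$, $\alpha=1/(z-x_1-1)$, $\alpha'=1/(z'-x_1-1)$, and the arguments of $f$ are $(x_2,\dots,x_k,z,z')$. Using $\alpha-\alpha'=t\alpha\alpha'$ and (\ref{S}), we find
$$
\kappa(t)(1+\alpha)\alpha'=\alpha'+\frac{\alpha}{t-1},\qquad
\kappa(t)S_kf=s_kf+\frac{f}{t-1}.
$$
The two integrands thus differ by $\alpha'f-\alpha\,s_kf$. This has no pole at $t=1$, so the two contours may be taken to be the same circle. It is also odd under $z\leftrightarrow z'$, so its integral vanishes. Hence
\begin{equation}
U\rho=\rho US_k\qquad(\mbox{on level }k+1).
\label{rel3}
\end{equation}

\medskip
{\bf Equivalence of the two sets}. Equations (\ref{rel1}), (\ref{rel2}) and (\ref{rel3}) are a form of the relations of the Dyck path algebra of Carlsson and Mellit \cite{cm}, with its deformation parameter set to one. Following their construction, we use the relations to build operators that play the role of the $y_i$. On level $k\ge1$ let
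$$
\Gamma=S_1\cdots S_{k-1},\qquad Y_1=\rho\,\Gamma^{-1},\qquad Y_{i+1}=S_iY_iS_i .
$$
By (\ref{rel1}), $\rho S_i=S_{i+1}\rho$ for $i\le k-2$, and the cyclic permutation $\Gamma$ obeys the same identity. Thus $Y_1$ commutes with $S_2,\dots,S_{k-1}$, and conjugation by any permutation permutes the $Y_i$ accordingly.

For $k\geq 2$ we expand first the right and then the left factor of $\rho^2$, and use (\ref{rel1}), (\ref{rel2}) and (\ref{rel3}):
\begin{align*}
\rho^2&=\rho DU-\rho UD=S_1D\rho U-\rho UD,\\
\rho^2&=DU\rho-UD\rho=\left(D\rho U-S_1\rho UD\right)S_{k-1}.
\end{align*}
Comparing the two lines gives $\rho^2S_{k-1}=S_1\rho^2$, which again holds for $\Gamma$ as well. Therefore
$$
Y_1Y_2=\rho\,(S_{k-1}\cdots S_2)\,\rho\,(S_{k-1}\cdots S_2)
=\rho^2(S_{k-2}\cdots S_1)(S_{k-1}\cdots S_2)=\rho^2\Gamma^{-2}
$$
commutes with $S_1$. This says that $Y_1Y_2=Y_2Y_1$, and by conjugation all the $Y_i$ commute.

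Between levels $k$ and $k+1$, Eq.~(\ref{rel2}) gives $DY_1=S_1\rho S_k\cdots S_2D=Y_2D$, and Eq.~(\ref{rel3}) gives $UY_1=\rho US_{k-1}\cdots S_1=Y_1U$. With (\ref{rel1}) we obtain
\begin{equation}
DY_i=Y_{i+1}D,\qquad UY_i=Y_iU\qquad(i\le k).
\label{DY}
\end{equation}

It remains to find how $U$ acts on $Y_{k+1}$. The constant polynomial satisfies $S_i1=1$ and $D1=1$. Define the numbers $\pi_{m+1}=UY_1^m1$, with $1$ taken at level one. For $k\ge1$,
$$
UY_{k+1}^m1=UDY_k^m1=DUY_k^m1-\rho Y_k^m1=DUY_k^m1-Y_1^{m+1}1,
$$
where we used $\rho=Y_1\Gamma$ and $\Gamma Y_k=Y_1\Gamma$. Induction on $k$ now gives
\begin{equation}
UY_{k+1}^m1=\Big(\pi_{m+1}-\sum_{i=1}^kY_i^{m+1}\Big)1 ,
\label{UY}
\end{equation}
which has the same form as (\ref{u}). The map $F\mapsto F(Y_1,\dots,Y_k)1$ therefore carries $s_i$, $d$ and $u$ into $S_i$, $D$ and $U$, provided that $P_m$ is replaced by $\pi_m$ in $u$. At level zero this map is the identity.

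To identify the $\pi_m$, we lower the constant $1$ from level $m\le L$ to level zero. With $u$ the result is $\chi_m$. By Newton's identities, this is $(-1)^{m-1}(m-1)!\,P_m$ plus a universal polynomial in $P_1,\dots,P_{m-1}$. With $U$ the result must be the same expression in the $\pi$'s. But for $(x_1,\dots,x_k)=(1,\dots,k)$ the kernel in (\ref{U}) reduces to $r(z)/(z-k-1)$, so that
$$
U^m1=r_1r_2\cdots r_m=\chi_m .
$$
By induction, $\pi_m=P_m$ for all $m\le L$. We may therefore compute $\langle0|W|0\rangle$ with $U$ and $\bar D=\sum_iS_{i-1}\cdots S_1D$ in place of $u$ and $\bar d$.

\medskip
{\bf Positivity}. We now evaluate these operators on symmetric polynomials, at points where the variables form a set $A$ of distinct positive integers. We call these integers sites. Taking residues in (\ref{U}),
\begin{equation}
(Uf)(A)=\sum_x r(x)\,w_+(x|A)\,f(A\cup\{x\}),
\end{equation}
where
\begin{equation}
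w_+(x|A)=\mathop{\rm Res}_{z=x}\ \frac1{z-1}\prod_{y\in A}\frac{z-y}{z-y-1}.
\label{wplus}
\end{equation}
The product telescopes along each run of consecutive sites in $A$. What remains has a simple pole at each $x\notin A$ for which $x=1$ or $x-1\in A$, and it has exactly one zero between neighboring poles. All its residues are therefore positive. At large $z$ it behaves as $1/z+(|A|+1)/z^2$, so $w_+$ is a probability distribution with mean $|A|+1$.

For symmetric $f$ of level $k-1$, the polynomial $Df$ is invariant under $S_2,\dots,S_{k-1}$. The sum in $\bar D$ runs over coset representatives of this subgroup, so $\bar Df$ is symmetric. Let $f_i$ denote $f$ evaluated without $x_i$. By (\ref{S}), $\bar Df=\sum_ih_if_i$, with rational coefficients $h_i$ that do not depend on $f$. These coefficients are unique, because at a point with distinct coordinates the values $f_1,\dots,f_k$ can be chosen freely.

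The term $f_k$ arises only from $S_{k-1}\cdots S_1Df$, by taking the exchange part $[1-1/(x_{i+1}-x_i)]s_i$ of every factor. This gives $h_k=\prod_{l<k}[1+1/(x_l-x_k)]$, and symmetry fixes the other $h_i$. Thus
\begin{equation}
(\bar Df)(A)=\sum_{x\in A}w_-(x|A)\,f(A\setminus\{x\}),\qquad
w_-(x|A)=\prod_{y\in A,\ y\ne x}\Big(1+\frac1{y-x}\Big).
\label{wminus}
\end{equation}
Because $y-x$ is a nonzero integer, no factor is negative. The weight vanishes exactly when $x-1\in A$. Since $\bar D1=k$, the weights add up to $|A|$.

We have arrived at the following rule. {\em Start with $A$ empty and read $W$ from right to left. Each $C^\dagger$ adds a site to $A$, and each $C$ removes one. Then}
\begin{equation}
\langle0|W|0\rangle=\sum_{\rm histories}\ \prod_{\rm additions}r_x\,w_+(x|A)\prod_{\rm removals}w_-(x|A),
\label{rule}
\end{equation}
{\em where $A$ is the set just before each step, and the sum is over histories that end with $A$ empty.} No site beyond $L$ can be reached, so the choice of the polynomial $r(z)$ plays no role.

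Let $\nu_x$ be the number of times that site $x$ is added in a history. A site $x\ge2$ can be added only while $x-1$ is occupied, and it cannot be removed until $x-1$ has been removed. It is therefore added at most once for each addition of $x-1$, so that $\nu_x\le\nu_{x-1}$. Since
\begin{equation}
\prod_xr_x^{\nu_x}=\prod_x\chi_x^{\nu_x-\nu_{x+1}},
\label{chi}
\end{equation}
it follows that {\em $\langle0|W|0\rangle$ is a polynomial in the $\chi_k$ whose coefficients are nonnegative and independent of the profile.} The coefficients add up to the value of $\langle0|W|0\rangle$ for an ideal boson.

The same holds for $\beta>0$. Replace the boson by $M$ oscillators of weight $\beta/M$. By (\ref{ladder}) their matrix elements tend to those of a boson as $M\to\infty$, so both sides of (\ref{rule}) converge.

The approximation (\ref{ladder}) amounts to evaluating $r_x$ at the mean site $x=|A|+1$. This is exact when $r_x$ is linear in $x$, as in the Frenkel limit. As an example where it is not exact, take $W=CCC^\dagger CC^\dagger C^\dagger$. The first three steps give $\{1\}$, $\{1,2\}$ and $\{2\}$, with weight $2r_2$. The next step adds site 1 or site 3 with probability $\frac12$ each, and the last two removals give a factor 2. The result is $2\chi_2+2\chi_3$, which agrees with the direct value $4\sum_j\lambda_j(1-\lambda_j)^2$ for $\beta=0$. The ladder approximation gives $4\chi_2^2$.

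\medskip
{\bf Relation to graph coloring}. In the usual Wick expansion, each pairing of creation and destruction operators assigns lifetimes to the excitons. Excitons with overlapping lifetimes must occupy different oscillators. The contribution of one pairing is then Stanley's chromatic symmetric function \cite{stanley} of an interval graph.

Hikita \cite{hikita} proved positivity in the $\chi_k$ for the pairing in which the oldest exciton is always destroyed first, and the weights (\ref{wplus}) are his transition probabilities. Griffin {\em et al.} \cite{gmrww} rederived his formula from the Dyck path algebra. For other pairings positivity is false. One exciton that overlaps three others in succession contributes
$$
\sum_j\lambda_j(1-\lambda_j)^3=\tfrac12\chi_2-\tfrac12\chi_2^2+\tfrac56\chi_3+\tfrac16\chi_4 .
$$
The new content of (\ref{rule}) is that all such negative terms cancel in the sum over pairings, which is the sum that physics requires.

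\section{Comparison to atomic and Frenkel Rabi splitting}
\label{sect.compare}

We now return to (\ref{H}) at fixed $n$. Choose a constant $K\geq n\max(|\omega_c|,|\omega_0|)$. In the basis of occupation numbers, $T_+=K+H$ is a finite symmetric matrix with nonnegative entries. So is $T_-=K-H$, after the change of phase $a\to-a$.

Every basis state is connected by photon emission to the state $|n\rangle$ with $n$ photons and no excitons. By the Perron-Frobenius theorem, the largest eigenvalue of $T_\pm$ equals its norm, and the corresponding eigenvector overlaps $|n\rangle$. Therefore
\begin{equation}
K\pm E_n^\pm=\sup_m\,\langle n|T_\pm^{2m}|n\rangle^{1/2m}.
\label{moment}
\end{equation}
When we expand the power, the numbers of photons and excitons at each step are fixed by the order of the factors. Each term is then some $\langle0|W|0\rangle$, multiplied by a nonnegative coefficient that does not depend on the profile.

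Equations (\ref{rule}) and (\ref{chi}) now give our main physical result. {\em Consider two profiles, unprimed and primed, with the same $\omega_c$, $\omega_0$ and $\Omega$. If $\chi_k\le\chi_k'$ for all $k$, then for every $n$}
\begin{equation}
E_n^-\ge E_n'^-,\qquad E_n^+\le E_n'^+,\qquad \Omega_n\le\Omega_n' .
\label{compare}
\end{equation}
The two systems may have different numbers of oscillators. The proof is unchanged, apart from the choice of $K$, if the same function of $N_X$ is added to both Hamiltonians, for example a mean-field blueshift.

A single atom has $\chi_k=0$ for $k\ge2$, and a boson has $\chi_k=1$. Among profiles with $N$ oscillators and $\beta=0$, equal weights maximize every $\chi_k$, by Maclaurin's inequality. For all these profiles we therefore have
\begin{equation}
\frac{\sqrt{n\Omega^2+\delta^2}}{n}\le\Omega_n\le\Omega_n^{\rm F}(N)\le\sqrt{\Omega^2+\delta^2}.
\label{order}
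\end{equation}
At $n=1$ all four members coincide, which is the equivalence found in Ref.~\cite{snoke}.

\medskip
{\bf Sharp bounds}. A better measure of the number of oscillators is the participation number $1/P$, where $P=\sum_j\lambda_j^2$. Consider all profiles with $\beta=0$, a given $P$, and $\lambda_j\le\Lambda$ for all $j$. The choice $\Lambda=\sqrt P$ imposes no restriction. Tichy, Bouvrie and M{\o}lmer \cite{tichy12,tichy14} found the profiles that minimize and maximize all the $\chi_k$ at once. We give a short derivation of their result in the form needed here.

For the maximum, take two weights $x$ and $y$ strictly between $0$ and $\Lambda$. Replace them by
$$
x'=\min\big(\Lambda,\sqrt{x^2+y^2}\big),\qquad y'=\sqrt{x^2+y^2-x'^2},
$$
and give the remainder $\epsilon=x+y-x'-y'\ge0$ to the boson. This preserves $P$. In (\ref{gen}), the factor $(1+xt)(1+yt)$ becomes $(1+x't)(1+y't)e^{\epsilon t}$. The two agree through order $t^2$, and the second has nonnegative higher coefficients, so no $\chi_k$ decreases.

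Each such step reduces the number of weights strictly between $0$ and $\Lambda$. The process ends with $\ell=\lfloor P/\Lambda^2\rfloor$ oscillators of weight $\Lambda$, at most one more of weight $\sqrt{P-\ell\Lambda^2}$, and a boson that carries the rest. We call the splitting of this system $\Omega_n^{\max}(P,\Lambda)$.

For the minimum, take three weights $x>y\ge z>0$, and add a small positive constant to the cubic $(t-x)(t-y)(t-z)$. The new roots lie between $0$ and $x$. They have the same sum and the same sum of squares, but a smaller product. By (\ref{gen}), this move lowers $\chi_3$ and raises no $\chi_k$.

At fixed $N$, with zero weights allowed, the set of profiles is compact. Choose one that minimizes a given $\chi_k$, and among these one that minimizes $\chi_3$. It admits no such move, so all its nonzero weights except the smallest are equal. A profile of this form with $M$ nonzero weights has $1/M\le P<1/(M-1)$. Hence $M=\lceil1/P\rceil$, and $P$ then fixes the weights, independently of $k$. We call the splitting of this system $\Omega_n^{\min}(P)$.

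Combining these two profiles with (\ref{compare}), we obtain, {\em for every $n$ and every detuning,}
\begin{equation}
\Omega_n^{\min}(P)\le\Omega_n\le\Omega_n^{\max}(P,\Lambda).
\label{sharp}
\end{equation}
{\em Neither bound can be improved.} The lower one is attained by an allowed profile. For the upper one, replace the boson by many equal weights, and reduce one of the other weights slightly to keep $P$ fixed. All the $\chi_k$ converge in this limit, and so does each moment in (\ref{moment}). The limiting splitting is therefore at least $\Omega_n^{\max}$, and by (\ref{sharp}) it is equal to it.

When $1/P$ is an integer, the lower bound is the Frenkel value $\Omega_n^{\rm F}(1/P)$. That special case also follows from the projection (\ref{ladder}) and the inequality $r_{k+1}\ge1-kP$ of Ref.~\cite{cow}. An upper bound cannot be obtained by projection, since it must account for the states off the ladder. For $\Lambda=\sqrt P$, the upper bound is the splitting of one atom of weight $\sqrt P$ together with a phonon of weight $1-\sqrt P$. It is found from a matrix of size $2n+1$, however large the original crystal is.

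For the 1s Wannier exciton with Bohr radius $a_B$ in a volume $V$, the weights are $64\pi a_B^3/[V(1+a_B^2k^2)^4]$. Replacing the sum over $k$ by an integral gives the known value of $P$ \cite{comb},
\begin{equation}
P=\frac{33\pi a_B^3}{2V},\qquad\Lambda=\frac{64\pi a_B^3}{V}.
\end{equation}
Up to rounding, the exact splitting then lies between those of two systems with the same $\Omega$. One is a Frenkel crystal with $2V/33\pi a_B^3$ sites. The other has a fraction $P/\Lambda=33/128$ of its oscillator strength in $P/\Lambda^2$ identical atoms, and the rest in an ideal boson. This holds at every density. The count $V/\pi a_B^3$ of Ref.~\cite{snoke} thus sets $\Omega$ itself, while smaller counts govern its saturation.

\medskip
{\bf Counter-rotating terms}. Suppose that we add $(\Omega/2)(aC+a^\dagger C^\dagger)$ to (\ref{H}). Now only the parity of $n$ is conserved. Keep the states of one parity with $n\le n_{\max}$. For large enough $K$, and after $a\to-a$, the matrix $K-H$ again has nonnegative entries, and it connects all these states.

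We can then repeat the argument from (\ref{moment}), starting from the state with zero or one photon and no excitons, and let $n_{\max}\to\infty$. It shows that the lowest energy of each parity is a nonincreasing function of every $\chi_k$, at any coupling strength. The two extremal profiles therefore bound these energies in the ultrastrong regime as well. The upper profile contains a boson, so the bound it gives is useful only while its own Hamiltonian is bounded below.

\section{Final Remarks}

We have seen that phonons, atoms, Frenkel excitons and Wannier excitons obey one exact rule for any number of polaritons. They differ only through the numbers $\chi_k$, and these enter with a definite sign. Bounds on the norms of many-exciton states therefore become bounds on the exact Rabi splitting.

The connection to Rabi flopping appears when $n$ is large. For $\beta=0$, $\delta=0$ and a fixed profile, the matrix $(H-n\omega_0)/\sqrt n$ tends to $(\Omega/2)\sum_j\sqrt{\lambda_j}\,(\sigma_j^++\sigma_j^-)$. Thus $n\Omega_n$ is asymptotically equal to $\sum_j\Omega\sqrt{n\lambda_j}$, the sum of the flopping frequencies of the oscillators in a classical field of $n$ photons. This limit gives an independent check of (\ref{compare}), since by (\ref{gen})
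$$
\sum_j\sqrt{\lambda_j}=\frac1{2\pi}\int_0^\infty\frac{dt}{t^{3/2}}\,\ln\sum_k\chi_k\frac{t^k}{k!},
$$
which increases with every $\chi_k$.

The results are exact for the Hamiltonian (\ref{H}), which has one lossless cavity mode and one matter frequency. For Wannier excitons it includes Pauli blocking in full, but it omits coupling to higher exciton states, and it allows Coulomb interaction between excitons only as a function of $N_X$. Also, (\ref{compare}) orders the energies $E_n^\pm$ and not the individual emission frequencies $E_n^\pm-E_{n-1}^\pm$. We have not shown that the latter obey the same ordering.

\end{document}
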